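\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cC{\mathcal C}
\newcommand\cA{\mathcal A}
\newcommand\tKR{\widetilde{KR}}
\newcommand\tKO{\widetilde{KO}}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degree theory for general boundary conditions]
{Existence and non-existence of a degree theory for nonlinear elliptic
systems with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
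We ask when fully nonlinear strongly elliptic systems, with nonlinear
boundary conditions subject only to the complementing condition, have an
integer-valued homotopy invariant degree. The answer depends on the
dimension $n$ and the number $r$ of boundary conditions. Such a degree
exists for all second order scalar equations, for all systems in the plane,
and for $r=2$ when $n\equiv1\pmod 4$. It does not exist when $n\ge3$ and
$r\ge\min\{n-1,r_0\}$, where $r_0$ is an absolute constant. For a class
containing all problems with Hermitian boundary symbol, it exists for every
$r$ exactly when $n\le3$. This gives a degree for three-dimensional
hyperelasticity without Agmon's condition.
\end{abstract}

\maketitle

\section{Introduction}

An integer-valued degree turns a priori estimates into a signed count of
solutions, which can be computed on any convenient member of a family of
problems. For this the count must be invariant under homotopy.

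For fully nonlinear elliptic equations of second order, such a degree was
constructed by Li \cite{Li} for the Dirichlet condition, and by Li, Liu and
Nguyen \cite{LLN} for nonlinear oblique conditions. The latter paper starts
from the question of which other boundary operators allow a degree theory.
Many natural problems are not oblique. For example, the boundary curvature
associated with the $\sigma_k$-curvature \cite{Chen} gives a boundary
condition of second order, and the traction problem of elasticity is a
system. For elasticity, Healey and Simpson \cite{HS} defined a degree under
Agmon's condition, a spectral hypothesis stronger than ellipticity of the
boundary value problem.

For general elliptic boundary conditions, Fitzpatrick and Pejsachowicz
\cite{FP} constructed a degree that is homotopy invariant up to a sign, given
by the parity of a path of linearizations; see also \cite{FPR,BF1,BF2}. Odd
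loops of ordinary differential operators appear in \cite{FP2}. These theories
do not say for which classes of partial differential problems the signs can
be chosen consistently.

Our aim is to decide this for strongly elliptic systems of any order, with
boundary operators of any order. The answer is complete in dimensions two and
three, and in all dimensions except for finitely many values of the number of
boundary conditions. We reduce the question to the boundary and apply the
index theorem for real families. Pejsachowicz \cite{P} has used the families
index theorem in a related way to study bifurcation with several parameters.

The results are stated in Section \ref{S2}. Sections \ref{S3} and \ref{S4}
reduce them to a question about matrix-valued functions on the cosphere
bundle of the boundary, and Sections \ref{S5} and \ref{S6} complete the
proofs. Section \ref{S7} contains examples. The Appendix lists the facts from
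$K$-theory that we use.

\section{Statement of the main results}\label{S2}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded smooth domain with boundary
$Y$ and outer unit normal $\gamma$. Fix integers $m,N\ge1$, put $r=mN$, and
fix integers $m_1,\dots,m_r\ge0$. For $u:\overline\Omega\to\RR^N$ consider
$\Phi=(F,G_1,\dots,G_r)$, where
\begin{align*}
F[u]&=f(\cdot,u,Du,\dots,D^{2m}u)\quad\text{in }\Omega,\\
G_j[u]&=g_j(\cdot,u,Du,\dots,D^{m_j}u)\quad\text{on }Y,
\end{align*}
and $f$, $g_j$ are smooth with values in $\RR^N$ and $\RR$, respectively.
For fixed $l>\max\{2m,m_1,\dots,m_r\}$ and $0<\alpha<1$, $\Phi$ is a smooth
map between the spaces
\[
X=C^{l,\alpha}(\overline\Omega;\RR^N),\qquad
Z=C^{l-2m,\alpha}(\overline\Omega;\RR^N)\times\prod_jC^{l-m_j,\alpha}(Y).
\]

Let $P=(L,B)$ be a linear problem of this form. Let $\ell(x,\xi)$ be the
principal symbol of $L$, obtained by replacing $D$ with $i\xi$. We assume
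that $L$ is \emph{strongly elliptic}, that is,
$\operatorname{Re}\langle\ell(x,\xi)v,v\rangle>0$ for nonzero
$\xi\in\RR^n$ and $v\in\CC^N$. For $(x,\xi)$ in the unit cosphere bundle
$S^*Y$, the solutions of
\[
\ell\big(x,\xi+i\gamma\tfrac d{ds}\big)v(s)=0
\]
that decay as $s\to+\infty$ are parametrized by their Dirichlet data
$\big((-\frac d{ds})^jv(0)\big)_{0\le j<m}\in\CC^r$. Applying the principal
parts of $B_1,\dots,B_r$ to these solutions at $s=0$ defines an $r\times r$
matrix $b(x,\xi)$, the \emph{boundary symbol}. Since $P$ is real,
\begin{equation}\label{real}
b(x,-\xi)=\overline{b(x,\xi)}.
\end{equation}
The \emph{complementing condition} says that $b$ is everywhere invertible.
Then $P:X\to Z$ is Fredholm \cite{ADN}.

Let $\cE$ be the set of strongly elliptic linear problems with smooth
coefficients that satisfy the complementing condition and have index zero.
Let $\cE_h\subset\cE$ consist of those for which $b$ has no eigenvalue on the
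imaginary axis. It contains all members of $\cE$ with Hermitian $b$. Both
sets are open in the $C^\infty$ topology of the coefficients.

Let $\cC$ be $\cE$ or $\cE_h$, and let $\cO\subset X$ be open. We call
$(\Phi,\cO)$ \emph{admissible} if $\cO\cap\Phi^{-1}(0)$ is compact and
$\Phi'(u)\in\cC$ for each $u$ in this set. A homotopy $\Phi_t$,
$0\le t\le1$, is admissible on $\cO$ if $f$ and $g_j$ depend continuously on
$t$ in $C^\infty_{\rm loc}$, each $(\Phi_t,\cO)$ is admissible, and the zeros
form a compact subset of $[0,1]\times\cO$.

By the Schauder theory of \cite{ADN}, a zero at which strong ellipticity and
the complementing condition hold is automatically smooth, and the zero sets
above are compact in $C^\infty$. The same estimates show that the compactness
requirement holds whenever $\cO$ is bounded, there are no zeros on
$\partial\cO$, and these two conditions hold uniformly.

\begin{definition}
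A \emph{degree for $\cC$} is an integer-valued function $\deg(\Phi,\cO)$ of
admissible pairs with the following properties.
\begin{enumerate}[(p1)]
\item $\deg(\Phi,\cO)=\deg(\Phi,\cO_1)+\deg(\Phi,\cO_2)$ if $\cO_1,\cO_2$ are
disjoint open subsets of $\cO$ whose union contains $\cO\cap\Phi^{-1}(0)$.
\item $\deg(\Phi_t,\cO)$ is constant along every admissible homotopy.
\item $e(P):=\deg(P,X)=\pm1$ for every invertible $P\in\cC$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T1}
Let $\Omega$ and $m_1,\dots,m_r$ be arbitrary. A degree for $\cC$ exists in
each of the following cases:
\begin{enumerate}[(i)]
\item $\cC=\cE$ and $r=1$;
\item $\cC=\cE$ and $n=2$;
\item $\cC=\cE$, $r=2$ and $n\equiv1\pmod4$;
\item $\cC=\cE_h$ and $n=3$.
\end{enumerate}
Every degree is determined by the numbers $e(P)$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $r_0$ with the following property. Let $\Omega$
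be arbitrary, and suppose that either
\begin{enumerate}[(a)]
\item $\cC=\cE$, $n\ge3$ and $r\ge\min\{n-1,r_0\}$, or
\item $\cC=\cE_h$, $n\ge4$ and $r\ge2n-2$.
\end{enumerate}
If $m_1=\dots=m_r$ is sufficiently large, there is no degree for $\cC$. More
precisely, every integer-valued function satisfying {\rm(p1)} and {\rm(p2)}
has $e(P)=0$ for some invertible $P=((-\Delta)^m,B)\in\cC$.
\end{theorem}

In the next statement, ``exists'' means ``exists for all $m_1,\dots,m_r$''.

\begin{corollary}
\begin{enumerate}[(a)]
\item For $r\ge r_0$, a degree for $\cE$ exists if and only if $n=2$.
\item For $n=3$, a degree for $\cE$ exists if and only if the equation is
scalar and of second order.
\item A degree for $\cE_h$ exists for all $r$ if and only if $n\le3$.
\end{enumerate}
\end{corollary}

\begin{remark}
Apart from case (iii), we do not settle the range $2\le r<\min\{n-1,r_0\}$,
and we do not compute $r_0$. The dependence on $n$ is not monotone: for
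scalar equations of fourth order the degree exists when $n=2,5,9,\dots$, but
not when $n=3$. Theorem \ref{T2} does not affect the degree modulo two or the
degree up to sign of \cite{FP}.
\end{remark}

\section{Definition of the degree}\label{S3}

We use the following facts from \cite{BF1,BF2,FP,FPR}. The space of Fredholm
operators of index zero between two real Banach spaces has a double cover,
whose points are called \emph{orientations}. An oriented invertible operator
has a sign $\pm1$. A $C^1$ Fredholm map with compact zero set and continuously
oriented derivative has an integer degree. This degree is additive, is
invariant under oriented homotopies with compact zero set, and equals the sum
of the signs when all zeros are nondegenerate.

The monodromy of the cover along a loop $T_t$, $t\in S^1$, is the
\emph{parity} of the loop, an element of $\ZZ_2$. It has two descriptions.
\begin{itemize}
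\item If $V$ is a finite-dimensional subspace transverse to the ranges of all
$T_t$, the parity is the first Stiefel--Whitney class $w_1$ of the bundle
$T_t^{-1}(V)$ over $S^1$.
\item Suppose that whenever $T_t$ is singular, its kernel is a line
$\RR\varphi$ and $\dot T_t\varphi$ is not in its range. Then the parity is
the number of singular $t$ modulo two.
\end{itemize}

\begin{proposition}\label{Pdef}
If every loop in $\cC$ has even parity, there is a degree for $\cC$.
\end{proposition}

\begin{proof}
Since $\cC$ is locally path connected, the double cover has a continuous
section $o$ over $\cC$. Let $(\Phi,\cO)$ be admissible, with zero set $K$.
Then $u\mapsto o(\Phi'(u))$ is a continuous orientation of $\Phi'$ on $K$. A
section of a covering over a compact subset of a metric space extends to a
neighborhood, and any two extensions agree on a smaller neighborhood. Define
$\deg(\Phi,\cO)$ as the degree of the oriented map $\Phi$ on such a
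neighborhood. This is well defined by excision, and (p1) and (p3) follow.

For an admissible homotopy, extend the orientation from the zero set to a
neighborhood $U$ in $[0,1]\times\cO$. By compactness, each $t_0$ has an
interval neighborhood $J$ such that the zeros with $t\in J$ lie in a product
$J\times\cO'\subset U$, with $\cO'$ open. So the degree is locally constant
in $t$, which proves (p2).
\end{proof}

\begin{lemma}\label{Lcount}
Suppose that $\deg$ satisfies {\rm(p1)} and {\rm(p2)}. If all zeros of an
admissible pair are nondegenerate, then
\[
\deg(\Phi,\cO)=\sum_{u\in\cO\cap\Phi^{-1}(0)}e(\Phi'(u)).
\]
Moreover $e$ determines $\deg$, and $e$ is locally constant on the invertible
elements of $\cC$.
\end{lemma}

\begin{proof}
By (p1) the degree vanishes if there are no zeros, and it suffices to treat
one zero $u_0$. Put $P=\Phi'(u_0)$. The linear homotopy from $\Phi$ to
$P(\cdot-u_0)$ is admissible on a small ball about $u_0$, and $P(\cdot-tu_0)$
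is admissible on $X$. This gives the formula.

For a general pair, choose a finite-dimensional space $V$ of smooth data
transverse to the range of $\Phi'(u)$ at every zero. Near the zero set
$\Phi^{-1}(V)$ is a smooth finite-dimensional manifold. By Sard's theorem the
restriction of $\Phi$ to it has arbitrarily small regular values $v\in V$.
The homotopy $\Phi-tv$ is admissible on a small neighborhood of the zero set,
and $\Phi-v$ has only nondegenerate zeros there. Thus $e$ determines $\deg$.
The last assertion follows from (p2).
\end{proof}

\begin{remark}
For an oblique condition $\beta\cdot Du$, with $m=N=1$, one has
$\operatorname{Re}b>0$ when $L=-\Delta$. The oblique problems form a convex
subset of $\cE$. On this subset the parametrix used in \cite{LLN} defines an
orientation. Hence, for smooth data and after changing the sign of $F$, the
degree constructed in case (i) restricts to that of \cite{LLN}, up to one
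overall sign.
\end{remark}

\section{Reduction to the boundary}\label{S4}

Put $d=n-1$ and $W=S^1\times S^*Y$. This is a closed manifold of dimension
$2d$, with the free involution $\xi\mapsto-\xi$. A \emph{symbol loop} of rank
$\rho$ is a continuous map $g:W\to GL_\rho(\CC)$ satisfying \eqref{real}. We
may take it smooth. It is then the principal symbol of a loop of real
pseudodifferential operators of order zero on $Y$, which has an index bundle
\[
\ind g\in KO(S^1)=\ZZ\oplus\ZZ_2.
\]
The first component is the numerical index. We denote the second, which is
$w_1(\ind g)$, by $w(g)$. It is homotopy invariant, is unchanged when an
identity block is added, and vanishes if $g$ is independent of $t\in S^1$.
Also $w(gg')=w(g)+w(g')$.

The next lemma is a form of the classical Agranovich--Dynin reduction.

\begin{lemma}\label{Lred}
A loop $P_t=(L_t,B_t)$ in $\cE$ with boundary symbol $b$ has parity $w(b)$.
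\end{lemma}

\begin{proof}
Adding a constant to $L_t$ is a homotopy in $\cE$ that does not change $b$.
By G\aa rding's inequality we may therefore assume that the Dirichlet problem
for every $L_t$ is invertible. The space $V$ in Section \ref{S3} can be
chosen to consist of smooth data. Then $P_t^{-1}(V)$ consists of smooth
functions, so the parity can be computed in Sobolev spaces.

Let $K_t$ send Dirichlet data to the corresponding solution of $L_tu=0$.
Composing $P_t$ with the inverse of the Dirichlet problem gives
\[
\begin{pmatrix}I&0\\ *&B_tK_t\end{pmatrix},
\]
so $P_t$ and $B_tK_t$ have the same parity. By \cite[\S20.1]{H}, $B_tK_t$ is
a matrix of classical pseudodifferential operators. The entries in the $i$-th
row that act on $j$-th normal derivatives have order $m_i-j$, and the
principal symbol on $S^*Y$ is $b$. After multiplication on both sides by
fixed diagonal matrices of powers of $1-\Delta_Y$, we obtain a norm
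continuous loop of real operators of order zero with symbol $b$. Any two such
loops differ by compact operators, and the lemma follows.
\end{proof}

We need two index theorems. The notation is explained in the Appendix.

\smallskip
\noindent\textbf{(I1)} (Atiyah--Singer \cite{AS}.) A symbol loop defines a
class $[g]\in KR^{-1}(W)$. Let
\[
\delta:KR^{j-1}(W)\to KR^j(S^1\times T^*Y)
\]
be the connecting map. It identifies $W\times\RR$ with the complement of the
zero section and extends by zero. Then $\ind g$ is the topological index of
$\delta[g]$. Since $Y$ has trivial normal bundle, the topological index is
computed as follows: multiply by the Bott class $\beta\in KR(\CC)$, extend by
zero along the open inclusion $T^*Y\times\CC\subset T^*\RR^n=\CC^n$, and use
the isomorphism $KR(S^1\times\CC^n)\cong KO(S^1)$.

\smallskip
\noindent\textbf{(I2)} (Atiyah--Patodi--Singer \cite[\S\S3,7]{APS}.) Let
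$E\subset W\times\CC^\rho$ be a Real subbundle with orthogonal projection
$\Pi_E$, and let $g=I-2\Pi_E$. The spectral flow of a loop of self-adjoint
operators with symbol $g$ is, up to sign, the complex topological index of
$\delta[E]$, which equals
\begin{equation}\label{sf}
\int_W\operatorname{ch}(E)\operatorname{Td}(TY\otimes\CC).
\end{equation}
The operators can be chosen real and symmetric. For such a loop the parity is
the spectral flow modulo two, as one sees by making the crossings simple and
transverse with a symmetric perturbation of finite rank. Thus $w(g)$ is
\eqref{sf} modulo two.

\section{Proof of Theorem \ref{T1}}\label{S5}

By Proposition \ref{Pdef} and Lemmas \ref{Lcount} and \ref{Lred}, it suffices
to show that $w(g)=0$ for every symbol loop $g$ of the relevant kind.

\medskip
\noindent\underline{Case (ii): $n=2$.} Here $Y$ is a union of circles and
$S^*Y$ consists of two copies of $Y$. On them $g$ equals $g_+$ and
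$\overline{g_+}$, respectively. Let $\Pi$ be the projection onto the positive
Fourier modes on each circle. The map $u\mapsto\Pi u$ identifies the
$\RR^r$-valued functions of mean zero on each circle with the complex space
$\Pi L^2(Y;\CC^r)$. Consider the operator
\[
u\mapsto2\operatorname{Re}\Pi(g_+\Pi u)
\]
on these functions, extended by the identity on locally constant functions.
Its symbol is $g$. Under the identification it is the complex linear Toeplitz
operator $\Pi g_+\Pi$. So the index bundle is complex, hence orientable, and
$w(g)=0$.

\medskip
\noindent\underline{Case (i): $r=1$.} We may assume $n\ge3$ and $|g|=1$. On
each fibre $S^{d-1}$ of $W$, the function $g$ has a continuous argument. This
is clear for $d\ge3$. For $d=2$, \eqref{real} shows that the winding number
equals its own negative. Hence we can write uniquely
\[
g=a(t,x)\,e^{i\theta(t,x,\xi)},
\]
where $\theta$ is real, continuous and has mean zero on each fibre. By
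uniqueness and \eqref{real}, $a=\pm1$ and $\theta$ is odd in $\xi$. The symbol
loops $ae^{is\theta}$, $0\le s\le1$, join $g$ to $a$, which is independent of
$t$. So $w(g)=0$.

\medskip
\noindent\underline{Case (iv): $n=3$, and $g$ has no imaginary eigenvalue.}
Let $\Pi_-$ be the spectral projection of $g$ for the left half plane. Its
range $E$ is a Real bundle. Linear interpolation joins $g$ to $I-2\Pi_-$
through symbol loops. It also joins $I-2\Pi_-$ to $I-2\Pi_E$, because convex
combinations of projections onto $E$ are projections. Since $Y$ is an
oriented surface, the Todd class in \eqref{sf} is $1$. Thus
\[
w(g)\equiv\int_W\Big(\tfrac12c_1(E)^2-c_2(E)\Big)\pmod2.
\]

The involution of $W$ rotates the circle fibres by $\pi$, so it is isotopic
to the identity. It pulls $E$ back to $\overline E$. Therefore $2c_1(E)=0$
and $\int_Wc_1(E)^2=0$.

Real sections of $E$ are sections of the quotient bundle over the
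four-manifold $W/\ZZ_2$. If the complex rank exceeds two, a generic one has no
zeros. After splitting off or adding trivial Real bundles, we may therefore
assume that $E$ has rank two. Then $\int_Wc_2(E)$ is the signed number of
zeros of a generic Real section. The involution exchanges these zeros in
pairs. It preserves the orientation of $W$, and conjugation preserves that of
$\CC^2$, so paired zeros have equal signs. Hence $\int_Wc_2(E)$ is even and
$w(g)=0$.

\medskip
\noindent\underline{Case (iii): $r=2$ and $n\equiv1\pmod4$.} By polar
decomposition we may assume that $g$ is unitary. Write
$g=\operatorname{diag}(\det g,1)h$. By case (i), $w(g)=w(h)$. Multiplying by a
loop independent of $t$, we arrange that $h=I$ at the base point of
$S^1=\RR\cup\{\infty\}$.

The group $SU(2)$ with complex conjugation is the unit sphere of $\CC^2$,
that is, $S^{1,2}$. So $[h]\in KR^{-1}(\RR\times S^*Y)$ is pulled back from
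$\tKR^{-1}(S^{1,2})$. The inclusions in (I1) make
$(\RR\times S^*Y)\times\RR\times\CC$ an open subset of $\RR\times\CC^n$.
Applying $(h,\mathrm{id},\mathrm{id})$ on this subset and collapsing its
complement gives a pointed equivariant map
\[
\psi:S^{n+1,n}\to S^{1,2}\wedge S^{1,0}\wedge S^{1,1}=S^{3,3}.
\]
By (I1), $w(h)\in\tKR(S^{n+1,n})=\ZZ_2$ lies in the image of $\psi^*$. The
following lemma therefore completes the proof of Theorem \ref{T1}.

\begin{lemma}
If $n\equiv1\pmod4$, every pointed equivariant map $S^{n+1,n}\to S^{3,3}$
induces zero on $\tKR$.
\end{lemma}

\begin{proof}
By Bott periodicity we may suspend by $\CC^5$. This gives a map
$S^{q+1,q}\to S^{8,8}$ with $q=n+5\equiv2\pmod4$. By (K4), the generator of
$\tKR(S^{8,8})$ comes from $\tKO_{\ZZ_2}(S^{8,8})$. So it suffices to prove
that $\tKO_{\ZZ_2}(S^{q+1,q})=0$. By (K4) again, we may take $q=2$ or $q=6$.

The unit disc and unit sphere of $i\RR^q$ give the exact sequence
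\begin{multline*}
KO_{\ZZ_2}^{-q-2}(\mathrm{pt})\to KO^{-q-2}(\RR P^{q-1})\\
\to\tKO_{\ZZ_2}(S^{q+1,q})\to KO_{\ZZ_2}^{-q-1}(\mathrm{pt}).
\end{multline*}
The last group is a sum of two copies of $KO^{-q-1}(\mathrm{pt})=0$. The
first map is onto. For $q=2$ this holds because
$\tKO^{-4}(\RR P^1)=KO^{-5}(\mathrm{pt})=0$. For $q=6$, the group
$KO^{-8}(\RR P^5)\cong KO(\RR P^5)$ is generated by the trivial and
tautological line bundles \cite[Theorem 7.4]{Ad}, and both come from
representations of $\ZZ_2$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

We first construct odd symbol loops. We then realize them by differential
boundary operators, and finally show that a degree must change sign around
such a loop.

\begin{proposition}\label{Podd}
In case {\rm(a)} of Theorem \ref{T2} there is a symbol loop $g$ of rank $r$
with numerical index zero and $w(g)=1$. In case {\rm(b)} there is a Hermitian
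one.
\end{proposition}

\begin{proof}
The rank can always be increased by adding an identity block.

\medskip
\noindent\underline{Step 1.} Call a pointed equivariant map
$\kappa:S^{d,d}\to U(\rho)$ \emph{good} if it represents the nonzero element
$\eta\beta^d$ of $\tKR^{-1}(S^{d,d})=\ZZ_2$, and its restriction
$S^{d,0}\to O(\rho)$ to the fixed sets is null-homotopic. We claim that a
good map yields a symbol loop of rank $\rho$ with index zero and $w=1$.

By equivariant homotopy extension we may assume that $\kappa=I$ near
$S^{d,0}$. The complement of $S^{d,0}$ is $\RR^d\times S^{d-1}\times\RR$,
where the last coordinate is $\log|\xi|$. Regard this coordinate as the
parameter $t\in\RR\subset S^1$, and regard $\RR^d\times S^{d-1}$ as the part
of $S^*Y$ over a chart. Extending by $I$, we obtain a symbol loop $g$.

The class $\delta[g]$ is the extension by zero of a class in
$KR(\RR\times\CC^d)$. That class differs from $[\kappa]$ only by the
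interchange of the radial and suspension coordinates, so it is $\eta\beta^d$.
By excision its topological index is $\eta\in\tKO(S^1)$. The claim follows
from (I1).

\medskip
\noindent\underline{Step 2.} We obtain rank $d$ for every $d\ge2$.

Represent $\eta\beta^d$ by a map into $U(\rho)$. Its restriction to the fixed
set has class $\eta\varepsilon^d$, which vanishes by (K1). So the map is good
once $\rho$ is large, and Step 1 gives an odd loop $g:W\to U(\rho)$.

The last column of $g$ is a section of a bundle over $W/\ZZ_2$ with fibre
$S^{2\rho-1}$. If $\rho>d$, this fibre is $2d$-connected, so the section is
homotopic to the constant last basis vector. Lifting the homotopy through the
fibration $U(\rho)\to S^{2\rho-1}$ deforms $g$ equivariantly into
$U(\rho-1)$. Repeating this, we reach rank $d=n-1$.

\medskip
\noindent\underline{Step 3.} We obtain a rank independent of $d$.

Let $M$, $\iota:S^0\to M$ and $A$ be as in (K5). The map $\mathsf h$ acts on
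$KR$-theory as multiplication by its degree $2$. So $\eta$ extends over the
cofibre $C(\mathsf h)$. The unit extends over $C(\mathsf n)$, because
$\tKR(S^{0,1})=0$. The product of these extensions is a class
\[
y\in\Gamma:=\tKR^{-1}(M),\qquad\iota^*y=\eta.
\]
The group $\Gamma$ is finitely generated. The cofibre sequence of $\mathsf h$
shows that it is killed by $4$, so it is finite. By (K3), $A$ induces an
isomorphism on $KR$-theory. After identification by Bott periodicity, $A^*$
is an automorphism of $\Gamma$, of some finite order $p$.

There is $d_0$ such that, for $d\ge d_0$, the spectra $M_d=S^{d,d}\wedge M$
are represented by finite pointed $\ZZ_2$-complexes, and $\iota$ and $A$ by
equivariant maps
\[
S^{d,d}\to M_d,\qquad M_{d+1}\to M_d.
\]
For $d>d_0$ we take the suspensions of the objects chosen for $d_0$. If
$d\ge d_0+3$, the class $y\beta^d$ vanishes on the fixed set of $M_d$,
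because its restriction contains the factor $\varepsilon^3=0$.

Choose $r_0\ge d_0+3$ so large that, for each of the $p$ integers
$d\in[d_0+3,d_0+3+p)$, the class $y\beta^d$ is represented by a map
$M_d\to U(r_0)$ that is null-homotopic on the fixed sets. For each $j\ge0$
consider the composition
\[
S^{d+jp,d+jp}\xrightarrow{\ \iota\ }M_{d+jp}
\xrightarrow{\ A^{jp}\ }M_d\longrightarrow U(r_0).
\]
It represents $\eta\beta^{d+jp}$, since $(A^*)^{jp}y=y$. It is null-homotopic
on the fixed sets, since the last map is. So it is good, and Step 1 applies.
This covers all dimensions $d\ge d_0+3$, and Step 2 covers the others. Case
(a) is proved.

\medskip
\noindent\underline{Step 4.} For case (b), let $d\ge3$ and consider the exact
sequence
\[
KR(W)\xrightarrow{\ \delta\ }KR^1(S^1\times T^*Y)
\longrightarrow KO^1(S^1\times Y).
\]
Using a chart, extend the generator $\beta^d$ of $KR^1(\RR\times\CC^d)=\ZZ$
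by zero. Its restriction to the zero section comes from $\varepsilon^d=0$.
Hence it equals $\delta[E]$ for a Real bundle $E$. The complex topological
index of this class is $\pm1$.

Trivial summands do not affect $\delta[E]$. Since $\dim W=2d$, we may add or
split off such summands until $E$ has rank $d$. The Stiefel manifold of
$d$-frames in $\CC^{2d}$ is $2d$-connected, so obstruction theory on
$W/\ZZ_2$ embeds $E$ as a Real subbundle of $W\times\CC^{2d}$. The loop
$g=I-2\Pi_E$ is Hermitian and so has index zero. By (I2), $w(g)=1$.
\end{proof}

\begin{lemma}\label{Lreal}
Let $L=(-\Delta)^m$, let $g$ be a symbol loop of rank $r$, and let
$\epsilon>0$. For all large $\mu$ there is a smooth loop $B_t$ of real
differential boundary operators of order $\mu$ whose boundary symbol is
uniformly within $\epsilon$ of $g$.
\end{lemma}

\begin{proof}
Regard $\xi$ as a tangent vector in $\RR^n$. By the Stone--Weierstrass
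theorem and \eqref{real}, the entries of $g$ can be approximated by finite
sums of terms $a(t,x)(i\xi)^\nu$, with $a$ real and smooth. Write
$\tau=-d/ds$. For $|\xi|=1$, the decaying solutions are the solutions of
$(\tau-1)^mv=0$. We must realize the functional
\[
v\mapsto a\,(i\xi)^\nu\tau^jv(0),\qquad j<m,
\]
on one component of $v$.

Let $\mu\ge|\nu|+2m$. By the Chinese remainder theorem for $(\tau-1)^m$ and
$(\tau+1)^m$, the monomial $\tau^j$ is congruent modulo $(\tau-1)^m$ both to
an even and to an odd real polynomial of degree less than $2m$. Let
$\sum_kp_k\tau^k$ be the one with the parity of $\mu-|\nu|$. Then
\[
a\,(i\xi)^\nu\sum_kp_k|\xi|^{\mu-|\nu|-k}\tau^k
\]
contains only even nonnegative powers of $|\xi|$. It is therefore a
homogeneous polynomial of degree $\mu$ in $(i\xi,\tau)$ with real
coefficients. Replacing $i\xi$ by the tangential gradient and $\tau$ by
$\partial_\gamma$ gives the required operator.
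\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{Podd} and Lemmas \ref{Lred} and \ref{Lreal} give a smooth
loop $P_t=(L,B_t)$ in $\cC$ of odd parity, with $L=(-\Delta)^m$ and boundary
order $\mu\ge2m$. Let
\[
Cu=(u,\partial_\gamma u,\dots,\partial_\gamma^{2m-1}u)|_Y
\]
be the Cauchy data. For a smooth real $r\times2r$ matrix function $c$ on $Y$,
put $P_{t,c}=(L,B_t+cC)$. The added term has lower order, so $P_{t,c}\in\cC$
and $t\mapsto P_{t,c}$ is again an odd loop.

\medskip
\noindent\underline{Step 1.} We make the crossings simple.

Let $\varphi\ne0$ lie in the kernel of $P_{t,c}$. Then $C\varphi$ does not
vanish on any nonempty open subset of $Y$. Otherwise the extension of
$\varphi$ by zero across that set would be polyharmonic, hence analytic, and
so $\varphi=0$.

Now take a nonzero functional that annihilates the range of $P_{t,c}$. The
range has a complement consisting of smooth data, and $L$ is onto on smooth
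functions. So the functional restricts to a nonzero distribution $\chi$ on
smooth boundary data. Since $\chi$ annihilates the range of the elliptic
operator $(B_t+cC)K$, where $K$ is the Poisson operator of $L$, it is smooth.
Consequently
\begin{equation}\label{q}
q:=\int_Y|\chi|^2|C\varphi|^2>0.
\end{equation}
In particular $\int_Y\chi\cdot c'C\varphi\ne0$ for $c'=\chi\otimes C\varphi$.

The normalized triples $(t,\varphi,\chi)$ for $c=0$ form a compact set. So
there is a finite-dimensional space $\cA$ of matrix functions such that, for
every such triple, $\int_Y\chi\cdot c'C\varphi\ne0$ for some $c'\in\cA$. The
same holds for $P_{t,c}$ when $c\in\cA$ is small.

Near a point $(t,c)$ where the kernel has dimension $j\ge1$, the
Lyapunov--Schmidt reduction replaces $P_{t,c}$ by a smooth $j\times j$ matrix
function. This matrix vanishes exactly where the kernel has dimension $j$. Its
derivative at the given point in the direction $c'$ is
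$\big(\int_Y\chi_a\cdot c'C\varphi_b\big)_{a,b}$, for bases $\varphi_b$ and
$\chi_a$. By the choice of $\cA$, its first row is a submersion to $\RR^j$.
So the points with kernel of dimension at least two lie in countably many
submanifolds of codimension at least two, and those with kernel of dimension
one form a smooth hypersurface.

By Sard's theorem, for almost every small $c\in\cA$ the loop
$t\mapsto P_{t,c}$ avoids the first set and is transverse to the second. Fix
such a $c$. The number of crossings is finite, and it is odd.

\medskip
\noindent\underline{Step 2.} Let $\deg$ satisfy (p1) and (p2). We show that
$e$ is multiplied by $-1$ at each crossing.

Let $P$ be a crossing, with $\varphi$ and $\chi$ as above. Put
\[
Q(u)=|Cu|^2\chi,\qquad\Phi_s(u)=Pu+\big(0,\ Q(u)-sQ(\varphi)\big).
\]
These are nonlinear problems of the allowed form, and their linearizations at
smooth functions lie in $\cC$. Write $u=a\varphi+v$, with $v$ in a fixed
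complement of $\RR\varphi$. Near $(u,s)=(0,0)$, the Lyapunov--Schmidt
reduction turns $\Phi_s(u)=0$ into one scalar equation in $(a,s)$. Its
$s$-derivative at the origin is $-q\ne0$, by \eqref{q}. So its solutions form
a graph $s=s(a)$. Since $\Phi_{a^2}(a\varphi)=0$, we have $s(a)=a^2$.

Thus, on a small ball $\cO$ about $0$ and for small $|s|$, $\Phi_s$ has no
zeros if $s<0$, and has exactly the zeros $\pm\sqrt s\,\varphi$ if $s\ge0$.
In particular the homotopy is admissible. The linearizations at these zeros
are
\[
P_\pm=P\pm\sqrt s\,\big(0,\ 2(\chi\otimes C\varphi)C\big).
\]
Enlarge $\cA$ to contain $\chi\otimes C\varphi$. Near $P$ the singular
problems still form a smooth hypersurface in $S^1\times\cA$. The scalar
Lyapunov--Schmidt function that defines it takes the values
$\pm2q\sqrt s+O(s)$ at $P_\pm$. For small $s>0$, the problems $P_\pm$ are
therefore invertible and lie on opposite sides of the hypersurface. By Lemma
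\ref{Lcount} and (p2),
\[
e(P_+)+e(P_-)=\deg(\Phi_s,\cO)=\deg(\Phi_{-s},\cO)=0.
\]
Since $e$ is constant on each side near $P$, the claim follows.

Going once around the loop, we find $e(P_{t,c})=-e(P_{t,c})$. Hence
$e(P_{t,c})=0$ whenever $P_{t,c}$ is invertible.
\end{proof}

\section{Some applications}\label{S7}

In each example below, Theorem \ref{T1} supplies the degree. The a priori
estimates needed to use it are a separate matter.

\subsection{Boundary Yamabe problem}

Lemma \ref{Lred} and the proof of case (i) apply without change on a compact
manifold with boundary. Suppose that the boundary is umbilic and
$2\le k\le n/2$. The boundary curvature of \cite{Chen} has the form
\[
\mathcal B_k=\sum_{j=0}^{k-1}c_{n,k,j}\,\sigma_j(A^T)\,h^{2k-2j-1},
\qquad c_{n,k,j}>0,
\]
where $A^T$ is the tangential part of the Schouten tensor $A$ and $h$ is the
mean curvature. Prescribing $\sigma_k(A)$ and $\mathcal B_k$ in a conformal
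class is a problem with $r=1$ and $m_1=2$. If $A\in\Gamma_k$ and $h>0$, then
$A^T\in\Gamma_{k-1}$. The boundary symbol is then a positive definite
quadratic form in $\xi$, so the linearization lies in $\cE$. Thus the degree
is defined on every compact isolated set of such solutions.

\subsection{Planar problems without obliqueness}

Let $n=2$ and $m=N=m_1=1$. The complementing condition says only that the
vector field $\partial g_1/\partial p$ does not vanish. The index is zero if
this field is homotopic to $\gamma$ through nonvanishing fields. The degree is
then defined even when the field is tangent to the boundary at some points.
The boundary condition $\varphi^*(T(x,u,Du))=0$ of the near-field reflector
problem in \cite{LLN} satisfies the complementing condition in the plane as
soon as $D\varphi^*\ne0$ and $\det T_p\ne0$.

\subsection{Nonlinear elasticity}

Let $n=N=3$ and let $\mathcal W(x,Du)$ be a smooth stored energy. Consider
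\[
-\operatorname{div}\mathcal W_p(x,Du)=f(x,u,Du)\ \text{ in }\Omega,\qquad
\mathcal W_p(x,Du)\gamma=g(x,u)\ \text{ on }Y.
\]
Strong ellipticity is the strict Legendre--Hadamard condition. If $v_1,v_2$
are decaying solutions of the model problem in Section \ref{S2} and
$\nabla=i\xi-\gamma\,d/ds$, integration by parts gives
\[
\langle b\,v_1(0),v_2(0)\rangle
=\int_0^\infty\mathcal W_{pp}\big(\nabla v_1,\overline{\nabla v_2}\big)\,ds.
\]
So $b$ is Hermitian. Case (iv) therefore gives a homotopy invariant degree
under strong ellipticity and the complementing condition alone.

This goes beyond Agmon's condition, which forces $b$ to be positive definite.
For Lam\'e constants $\lambda,\mu$, the eigenvalues of $b$ are
\[
\mu,\qquad2\mu,\qquad\frac{2\mu(\lambda+\mu)}{\lambda+3\mu}.
\]
When $\mu>0$ and $-2\mu<\lambda<-\mu$, the problem lies in $\cE_h$ and $b$ is
indefinite.

\appendix
\section{Some known facts from Real $K$-theory}

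Let $S^{p,q}$ be the one-point compactification of $\RR^p\oplus i\RR^q$, with
complex conjugation as involution. A Real bundle on a space with involution
is a complex vector bundle with an antilinear involution covering the given
one. The associated $K$-theory is $KR$, taken with compact supports. It is
$KO$ when the involution is trivial. Facts (K1)--(K3) are from \cite{A1}.

\smallskip
\noindent\textbf{(K1)} Multiplication by the Bott class $\beta\in KR(\CC)$ is
an isomorphism. Hence $\tKR^j(S^{p,q})\cong KO^{j-p+q}(\mathrm{pt})$, and
$\tKR(S^{q,q})\to\widetilde K(S^{2q})$ is an isomorphism. The groups
$KO^{-j}(\mathrm{pt})$ have period eight, and for $j=0,\dots,7$ they are
\[
\ZZ,\ \ZZ_2,\ \ZZ_2,\ 0,\ \ZZ,\ 0,\ 0,\ 0.
\]
We write $\eta$ for the generator of $KO^{-1}(\mathrm{pt})$, and
$\varepsilon\in KO^{-1}(\mathrm{pt})$ for the restriction of $\beta$ to
$\RR$. Any product of three elements of $KO^{-1}(\mathrm{pt})$ is zero.

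\smallskip
\noindent\textbf{(K2)} On a finite pointed $\ZZ_2$-complex, $\tKR^{-1}$ is
the direct limit over $\rho$ of the sets of pointed equivariant homotopy
classes of maps to $U(\rho)$, with complex conjugation as involution.

\smallskip
\noindent\textbf{(K3)} The forgetful map $KR\to K$ and multiplication by
$\eta$ fit into a long exact sequence. Since $\eta^3=0$, an equivariant map
that is an isomorphism on $K^*$ is also one on $KR^*$.

\smallskip
\noindent\textbf{(K4)} Let $KO_{\ZZ_2}$ be the $K$-theory of equivariant real
vector bundles. The representations $\RR^8$ and $i\RR^8$ are spin. By the
Thom isomorphism \cite[\S6]{A2}, $\tKO_{\ZZ_2}(S^{p,q})$ has period eight in
both $p$ and $q$. Complexification defines a natural map $KO_{\ZZ_2}\to KR$.
The complexified Thom class of $S^{8,8}$ generates $\widetilde K(S^{16})$, so
by (K1) it generates $\tKR(S^{8,8})$.

\smallskip
\noindent\textbf{(K5)} (Bhattacharya--Guillou--Li \cite{BGL}.) Let
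$\mathsf h:S^0\to S^0$ and $\mathsf n:S^{0,1}\to S^0$ be the zeroth and first
stable $\ZZ_2$-equivariant Hopf maps. Their underlying maps are the map of
degree two and the classical Hopf map. Let
$M=C(\mathsf h)\wedge C(\mathsf n)$ be the smash product of their cofibres,
with bottom cell $\iota:S^0\to M$. There is a stable equivariant map
\[
A:S^{1,1}\wedge M\to M
\]
whose underlying map is a $v_1$-self-map, and hence an isomorphism on complex
$K$-theory. The construction in \cite{BGL} is $2$-primary. Since the group of
such maps is finitely generated and the underlying spectrum of $M$ is
$2$-torsion, $A$ may be taken integral.

\end{document}
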